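\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\bq}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\newcommand{\ang}[1]{$#1^\circ$}
\begin{document}

\begin{center}
{\large\bf Vacancy Multiple Jumps and the Sign of the Arrhenius Curvature\\
in Face-Centered Cubic Crystals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Tracer diffusion by single and multiple jumps of a vacancy is studied
analytically in the fcc lattice, with all tracer correlations included.
Double jumps are proved to bend the Arrhenius plot upward, whatever their
barriers, as long as none of them is faster than a single jump. Chains of any
length and shape can be added under an explicit condition on their frequencies.
Over a wide range of frequencies the curvature is fixed to within a factor of
two by the variance of the activation energies. Exact correlation factors are
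obtained for three of the four double jumps. Very long chains are shown to be
able to reverse the sign of the curvature.

\bigskip

Self-diffusion near the melting point of many fcc metals is faster than an
extrapolation from low temperature predicts. The resulting bend in the
Arrhenius plot has been attributed to
(a) divacancies \cite{Peterson};
(b) temperature-dependent formation and migration parameters of the
monovacancy \cite{Gilder,Sandberg};
(c) jumps in which the vacancy displaces several atoms at once \cite{DaFano}.
De Lorenzi and Ercolessi \cite{DLE} showed by molecular dynamics that (c)
produces an upward curvature in a model of gold, and located saddle points for
the double jumps. In this Letter we prove that the effect is a property of the
fcc lattice, independent of the interatomic potential. We also bound its size
from both sides and show that it has a limit of validity.\footnote{We treat
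dilute vacancies whose jumps are instantaneous and occur at constant rates. No
simulation is reported, and the relative importance of (a), (b) and (c) in a
real metal is not decided here.}

If the contributions of the different jumps simply added, the result would be
immediate, since the logarithm of a sum of exponentials is convex. They do not
add, because each kind of jump changes the probability that the vacancy comes
back to undo a tracer displacement made by another kind. Starting from the
variational principle for mass transport \cite{Spohn,Trinkle}, Chattopadhyay and
Uberuaga \cite{CU} recently obtained an exact formula for the curvature. When
all states have the same energy, it is the variance of the barriers minus a
non-negative correlation term. They evaluated the two terms numerically, and
found an oxide in which the apparent activation energy is not monotonic in
temperature. Ward and Johnston \cite{WJ} traced a downward curvature in a solid
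electrolyte to the correlation factor. The sign therefore depends on the size
of the correlation term, and it is this term that we bound.

Lengths are measured in units of the nearest-neighbour distance. A jump of $n$
atoms is a self-avoiding nearest-neighbour path $x_0=0,x_1,\dots,x_n=\Delta$
starting at the vacancy. The atom at $x_k$ moves to $x_{k-1}$, and the vacancy
moves to $\Delta$. Paths related by cubic symmetry or by reversal have the same
rate and form a class $j$, with $n_j$ atoms and total frequency
$\Gamma_j=\nu_j e^{-\beta E_j}$, where $\beta=1/k_BT$. Any finite set of classes
is allowed, provided that it includes the single jumps, $j=S$. As in
\cite{DLE}, there are four classes of double jumps, with angles \ang{0},
\ang{60}, \ang{90} and \ang{120} between the two steps. They contain 12, 48, 24
and 48 paths, against 12 for single jumps. An immediate return restores the
configuration and can be ignored.

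Let $r\ne0$ be the position of the tracer relative to the vacancy. A jump
displaces the tracer by $\delta(r)$, which is $x_{k-1}-x_k$ for $r=x_k$ and zero
off the path. It sends $r$ to $r'=r+\delta(r)-\Delta$. For a vector field $y$
put $\nabla y(r)=y(r')-y(r)$, and let $(\cdot,\cdot)$ and $\|\cdot\|$ be the
scalar product and norm obtained by summing over $r\neq0$. The variational
principle \cite{Spohn,Trinkle} states that $6D$ is the smallest rate-weighted
mean square of the displacement that can be reached by adding to the tracer
position a function of the state. For a small vacancy concentration $c$ it reads
\bq
D=\frac c6\,F,\qquad F=\min_y\sum_j\Gamma_jQ_j(y),\qquad
Q_j(y)=\|\delta_j+\nabla_jy\|^2 .
\label{eq:var}
\eq
Averaging $y$ over the cubic group cannot increase this convex functional, so
we take $y(gr)=g\,y(r)$ for every cubic operation $g$. All paths of a class then
give the same $Q_j$, and any one of them may be used to define $\delta_j$ and
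$\nabla_j$. We write $V_j(y)=\|\nabla_jy\|^2$. The minimum is taken over the
completion, in the norm $V_S^{1/2}$, of the symmetric fields of finite support.
From now on $y_0$ is the minimizer and
\bq
J_j=\delta_j+\nabla_jy_0,\qquad p_j=\frac{\Gamma_j\|J_j\|^2}{F},\qquad
\bar E=\sum_jp_jE_j,\qquad \sigma^2=\sum_jp_j(E_j-\bar E)^2 .
\eq
The weight $p_j$ is the share of class $j$ in the diffusion coefficient
\cite{CU}.

We can now state the main result. Let $\Gamma_D$ be the total frequency of
double jumps, $\Gamma_D'$ the same without the \ang{120} class, and
$\Gamma_*=\sum_{n_j\ge3}n_j^2\Gamma_j$. Let $C=d^2\ln D/d\beta^2$ be the
curvature, taken at fixed $c$ or with $c$ obeying an Arrhenius law.
{\it At every temperature $C\le\sigma^2$, and
\begin{align}
C&\ge\frac{0.58\,\Gamma_S-0.08\,\Gamma_D'-1.16\,\Gamma_*}
{\Gamma_S+4\Gamma_D+\Gamma_*}\;\sigma^2,\label{eq:A}\\
C&\ge\frac{\Gamma_S-6\,\Gamma_D-1.5\,\Gamma_*}
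{\Gamma_S+4\Gamma_D+\Gamma_*}\;\sigma^2,\label{eq:B}
\end{align}
each bound holding whenever its numerator is non-negative. Moreover,}
\bq
\tfrac12\sigma^2\le C\le\sigma^2\qquad\text{\it whenever}\qquad
0.4\,\Gamma_D+3.8\,\Gamma_*\le0.73\,\Gamma_S .
\label{eq:C}
\eq

Suppose that only single and double jumps occur, and that no double-jump path
has a higher rate than a single-jump path. Then
$\Gamma_D'\le(84/12)\Gamma_S$, and the numerator in (\ref{eq:A}) is positive.
The plot is thus strictly convex as soon as one double jump has an activation
energy different from $E_S$. The hypothesis is mild. The double-jump barriers
reported for gold \cite{DLE} exceed the single-jump ones by at least 0.58 eV,
and to violate it at 1350K would take a prefactor more than 140 times larger.
With longer jumps present, the numerator stays positive if, for example, the
total frequency of $n$-atom jumps is at most $0.19^{\,n-1}\Gamma_S$ for every
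$n$, which gives $\Gamma_*<0.48\,\Gamma_S$. Equation (\ref{eq:B}) shows that
$C/\sigma^2\to1$ as multiple jumps become rare. For $\Gamma_*=0$,
Eq.~(\ref{eq:C}) fixes $C$ within a factor of two up to
$\Gamma_D=1.8\,\Gamma_S$.

To prove these bounds we first need two properties of a given class. A jump of
$n$ atoms has the same outcome as $n$ successive single jumps along its path,
and each single jump permutes the values of $r$. Both $\nabla_jy$ and
$\delta_j+\nabla_jy$ are therefore sums of $n_j$ single-jump fields with
permuted arguments. By the triangle inequality,
\bq
V_j(y)\le n_j^2V_S(y),\qquad Q_j(y)\le n_j^2Q_S(y).
\label{eq:comp}
\eq
The quadratic part of (\ref{eq:var}) is then equivalent to $V_S$, so $y_0$ is
unique and depends smoothly on the frequencies.

For the second property, let $q_j=\inf_yQ_j(y)=n_jf_j$, where $f_j$ is the
correlation factor of class $j$ acting alone. Let $\Pi_j$ be the orthogonal
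projection on the closure of the fields $\nabla_jy$. The component of
$\delta_j+\nabla_jy$ orthogonal to this space does not depend on $y$, and its
squared norm is $q_j$. Hence
\bq
\|\Pi_j(\delta_j+\nabla_jy)\|^2=Q_j(y)-q_j .
\label{eq:proj}
\eq
For a symmetric field $z$, let $\phi_j$ be the angle between $J_j$ and
$\nabla_jz$, with $\cos\phi_j=0$ if either vanishes. Writing
$e_j=Q_j(y_0)-q_j$, we obtain from (\ref{eq:proj})
\bq
\cos^2\phi_j\le\frac{e_j}{q_j+e_j}.
\label{eq:cos}
\eq

These angles control the curvature. Replace $\beta$ by $\beta+\epsilon$ and
$y_0$ by $y_0+\epsilon z$ in (\ref{eq:var}), and remove the factor
$e^{-\epsilon\bar E}$, which does not affect $C$. With $a_j=E_j-\bar E$, the
terms linear in $\epsilon$ vanish because $\sum_jp_ja_j=0$ and
\bq
\sum_j\Gamma_j(J_j,\nabla_jz)=0\qquad\text{for all }z.
\label{eq:stat}
\eq
The quadratic terms give
\bq
C=\sigma^2+\frac2F\min_z\sum_j\Gamma_j\big[V_j(z)-2a_j(J_j,\nabla_jz)\big],
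\label{eq:curv}
\eq
which is the formula of \cite{CU} for the present system. The choice $z=0$
proves $C\le\sigma^2$. For a lower bound we define
\bq
\theta=\sup_{z\ne0}\frac{\sum_j\Gamma_jV_j(z)\cos^2\phi_j}{\sum_j\Gamma_jV_j(z)} .
\eq
With $W=\sum_j\Gamma_jV_j(z)$, the Schwarz inequality gives
$|\sum_j\Gamma_ja_j(J_j,\nabla_jz)|\le(F\sigma^2\theta W)^{1/2}$. Minimizing
over $W$ in (\ref{eq:curv}), we find
\bq
C\ge(1-2\theta)\,\sigma^2 .
\label{eq:theta}
\eq
The activation energies do not enter $\theta$, which depends only on the
frequencies and on the lattice.

We next determine $q_j$ for the double jumps, angle by angle. Put $y(0)=0$ and
let $U_\Delta(y)=\sum_r|y(r-\Delta)-y(r)|^2$, the sum running over all sites.
For symmetric $y$ this equals $2(y,(1-P)y)$, where $P$ is the transition matrix
of a free walk whose steps are the cubic images of $\Delta$. If $y$ is prescribed
on a finite set $A$, the smallest value of $U_\Delta$ is
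$2(y_A,G_{AA}^{-1}y_A)$, where $G=(1-P)^{-1}$ is the Green function of the walk.
On the first shell, symmetry requires $y(u)=\alpha u$. We denote by $K\alpha^2$
the smallest value of $U_u$ for given $\alpha$.

A single jump differs from a free step only at $r=u$ and $r=0$, so that
\bq
Q_S=1+4\alpha+2\alpha^2+U_u,\qquad f_S=1-\frac4{K+2}.
\label{eq:QS}
\eq
The known value $f_S=0.781451$ \cite{CH,KI} gives $K=16.3025$. For a double jump
with steps $u$ and $v$, so that $\Delta=u+v$, the same comparison and
$y(-r)=-y(r)$ give
\bq
\begin{split}
Q_j={}&|u+y(u)+y(\Delta)|^2+|v+y(v)+y(\Delta)|^2\\
&+U_\Delta-2|y(\Delta)|^2-|y(u)+y(v)|^2 .
\end{split}
\label{eq:QD}
\eq

At \ang{120}, $\Delta$ lies in the first shell and
$Q_{120}=2+6\alpha+3\alpha^2+U_u$. Therefore
\bq
f_{120}=1-\frac{9}{2(K+3)}=\frac{1+7f_S}{10-2f_S}=0.76687 .
\eq
Comparison of the quadratic terms with (\ref{eq:QS}) also shows that
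$V_{120}\ge V_S$.

At \ang{0}, the free walk stays on one of eight fcc sublattices of twice the
spacing. Put $y(2u)=\xi u$. The sublattice through the origin contributes
$K\xi^2$ to the smallest $U_\Delta$. Six others each contain one pair $\pm u$
of first-shell sites, which are neighbours on that sublattice. Since $G$ drops
by exactly 1 from the origin to a neighbour, each pair contributes $4\alpha^2$.
We are left with the minimum of $2(1+\alpha+\xi)^2+20\alpha^2+(K-2)\xi^2$, which
gives
\bq
\frac1{2f_0}=\frac12+\frac1{20}+\frac1{K-2},\qquad f_0=0.80656 .
\eq

At \ang{90}, the free walk stays on one of four simple cubic sublattices. We
need the simple cubic values $g_1=G(0,0,0)-G(1,1,0)=1.18524$ and
$g_2=G(0,0,0)-G(2,0,0)=1.25905$ \cite{GB}. Put $y(\Delta)=\xi\Delta$. The six
images of $\Delta$ contribute $24\xi^2/g_2$ to the smallest $U_\Delta$. The
first shell forms a square on each of the other three sublattices, and
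contributes $24\alpha^2/g_1$ in all. Minimizing
$2(1+\alpha)^2+4\xi(1+\alpha)+24\xi^2/g_2+(24/g_1-2)\alpha^2$ gives
\bq
\frac1{2f_{90}}=\frac1{2-g_2/6}+\frac1{24/g_1-2},\qquad f_{90}=0.81512 .
\eq

At \ang{60} a lower bound is enough. In this paragraph we measure $r$ and $y$
in units of half the cube edge, so that squared lengths must be halved. Take
$u=(1,1,0)$, $v=(1,0,1)$ and $y(2,1,1)=(\xi,\zeta,\zeta)$. The two moving atoms
contribute $(1+\alpha+\xi)^2+(1+\alpha+\zeta)^2+\zeta^2$ to $Q_{60}$. The rest
is the sum of $|y(r)+y(s)|^2$ over unordered pairs of nonzero sites with
$r+s=(2,1,1)$, the pair $\{u,v\}$ having weight $1/2$. We keep only the pairs
listed below. A star means that the image under exchange of the last two
coordinates is included. When $s$ is outside the first and third shells, we keep
only the components in which $y(s)$ vanishes by symmetry.
\begin{center}
\begin{tabular}{lll}
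$r$ & $s$ & contribution at least\\ \hline
$(1,1,0)$ & $(1,0,1)$ & $3\alpha^2$\\
$(0,1,1)$ & $(2,0,0)$ & $2\alpha^2$\\
$(0,1,-1)$ & $(2,0,2)^*$ & $3\alpha^2$\\
$(-1,1,0)$ & $(3,0,1)^*$ & $2\alpha^2$\\
$(1,-1,0)$ & $(1,2,1)^*$ & $2[(\alpha+\zeta)^2+(\xi-\alpha)^2+\zeta^2]$\\
$(1,2,-1)$ & $(1,-1,2)$ & $4\zeta^2+2(\xi-\zeta)^2$\\
$(2,-1,1)$ & $(0,2,0)^*$ & $2(\xi^2+\zeta^2)$\\
$(2,-1,-1)$ & $(0,2,2)$ & $\xi^2$
\end{tabular}
\end{center}
Adding up,
\bq
\begin{split}
Q_{60}&\ge2+2(2\alpha+\xi+\zeta)+16\alpha^2+8\xi^2+14\zeta^2
-2\alpha\xi+6\alpha\zeta-4\xi\zeta\\
&\ge2-\frac{776}{1654}>1.5308 .
\end{split}
\eq

We also need one trial field for all classes. Let $\hat y(u)=\alpha u$ on the
first shell, with $\alpha=-1/11$, and $\hat y=0$ elsewhere. Then
$U_\Delta=24\alpha^2-2\alpha^2\sum r\cdot(r-\Delta)$, summed over the $r$ for
which both $r$ and $r-\Delta$ are in the first shell. This is $20\alpha^2$ for
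single and \ang{120} jumps, $24\alpha^2$ at \ang{90}, and $26\alpha^2$ at
\ang{0} and \ang{60}. Equations (\ref{eq:QS}) and (\ref{eq:QD}) give the
following values, where $\hat e_j=Q_j(\hat y)-q_j$.
\begin{center}
\begin{tabular}{l|ccccc}
 & single & \ang{0} & \ang{60} & \ang{90} & \ang{120}\\ \hline
$q_j$ & 0.78145 & 1.6131 & $>1.5308$ & 1.6302 & 1.5337\\
$121\,Q_j(\hat y)$ & 99 & 222 & 223 & 222 & 199\\
$\hat e_j$ is below & 0.0368 & 0.222 & 0.313 & 0.205 & 0.111
\end{tabular}
\end{center}
Every double jump thus has $q_j>1.53$ and $\hat e_j<0.313$. For longer jumps we
use $\|\delta_j\|^2=n_j$ and $\|\nabla_j\hat y\|\le2\|\hat y\|<0.63$, which give
\bq
Q_j(\hat y)\le(\sqrt{n_j}+0.63)^2\le0.62\,n_j^2\qquad(n_j\ge3).
\label{eq:long}
\eq

We now bound $\theta$. A rare class may have a large $e_j$, so (\ref{eq:cos})
cannot be used class by class. We couple the classes through (\ref{eq:stat}).
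Normalize $V_S(z)=1$, put $\hat J_j=\delta_j+\nabla_j\hat y$, and define
\bq
T_j=V_j(z)\,(1-t\cos^2\phi_j)+\mu\,(J_j,J_j-\hat J_j)
\eq
for constants $t>1$ and $\mu>0$. Since $J_j-\hat J_j=\nabla_j(y_0-\hat y)$, the
terms in $\mu$ cancel in the sum over classes:
\bq
\sum_j\Gamma_jT_j=\sum_j\Gamma_jV_j(z)\,(1-t\cos^2\phi_j).
\label{eq:sum}
\eq
Each of these terms has two lower bounds. The first follows from
(\ref{eq:proj}), because $J_j-\hat J_j$ lies in the range of $\Pi_j$, and the
second from completing the square:
\bq
(J_j,J_j-\hat J_j)\ge e_j-\sqrt{e_j\hat e_j}\ge-\tfrac14\hat e_j,\qquad
(J_j,J_j-\hat J_j)\ge-\tfrac14Q_j(\hat y).
\label{eq:mult}
\eq
The $T_j$ can now be bounded one at a time, for all values of the unknown $e_j$.
We drop the index $j$ where the class is clear.

To obtain (\ref{eq:A}), take $t=2$ and $\mu=1$. For single jumps,
$\sqrt{e\hat e}\le e/8+2\hat e$, and the inequality of the arithmetic and
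geometric means gives
\bq
T_S\ge\frac{2f_S}{f_S+e}-1+\frac78e-2\hat e
\ge\sqrt{7f_S}-1-\frac78f_S-2\hat e>0.58 .
\eq
For a double jump with $e\le q$, the first term of $T$ is non-negative by
(\ref{eq:cos}), so $T\ge-\hat e/4>-0.08$. If $e>q$, we use $V\le4$ and the
inequality $(x-1)/(x+1)\le x/5$, valid for $x\ge0$:
\bq
T\ge-\frac{4e}{5q}+e\Big(1-\sqrt{\hat e/q}\Big)\ge(-0.523+0.547)\,e>0 .
\eq
The \ang{120} class has $T\ge0$ for $e\le q$ as well. If $\hat e\le e\le q$,
both terms of $T$ are non-negative. If $e<\hat e$, then $V_{120}\ge1$ gives
$T\ge(q-\hat e)/(q+\hat e)-\hat e/4>0$. For longer jumps, (\ref{eq:comp}),
(\ref{eq:long}) and (\ref{eq:mult}) give $T\ge-n^2-0.155\,n^2$. The sum
(\ref{eq:sum}) is therefore at least the numerator of (\ref{eq:A}), while
$W$ is at most its denominator by (\ref{eq:comp}). When the numerator is
non-negative, $1-2\theta$ is at least their ratio, and (\ref{eq:theta}) gives
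(\ref{eq:A}).

To obtain (\ref{eq:B}), replace $\hat y$ by the minimizer $y_S$ of $Q_S$, and
take $t=2$ and $\mu=2/f_S$. Now $\hat e_S=0$, so that
$T_S\ge1-2e/f_S+\mu e=1$. For every other class $Q_j(y_S)\le n_j^2f_S$ by
(\ref{eq:comp}), whence $T_j\ge-n_j^2-n_j^2/2$. The conclusion follows as
before.

To obtain (\ref{eq:C}), return to the first-shell field $\hat y$ and take $t=4$
and $\mu=5$. With $\sqrt{e\hat e}\le e/4+\hat e$,
\bq
T_S\ge\frac{4f_S}{f_S+e}-3+\frac{15}4e-5\hat e
\ge2\sqrt{15f_S}-3-\frac{15}4f_S-5\hat e>0.73 .
\eq
For a double jump we claim that $T\ge-5\hat e/4>-0.4$. This is immediate if
$e\le q/3$. Otherwise $\sqrt e>0.7$, while $\sqrt{\hat e}/2<0.28$, and
\bq
\begin{split}
T+\tfrac54\hat e&\ge5(\sqrt e-0.28)^2-4\,\frac{3e-1.53}{e+1.53}\\
&\ge5(\sqrt e-0.28)^2-(3.6\,e-1.2)=1.4(\sqrt e-1)^2+0.192>0 .
\end{split}
\eq
The second inequality holds because $3.6e^2-7.692e+4.284$ has no real root.
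Longer jumps have $T\ge-3n^2-0.775\,n^2$. Under the condition in (\ref{eq:C})
the sum (\ref{eq:sum}) is non-negative for all $z$. Hence $\theta\le1/4$, which
completes the proof.

One may ask whether the restriction on long jumps could be dropped, at least
when single jumps make up most of the events. It cannot.
{\it For any $M\ge1$ and all sufficiently large $n$, a mixture of single jumps
and collinear $n$-atom jumps has $C<0$ at some temperature where single jumps
are at least $M$ times more frequent.}
Let the two frequencies be in the ratio $x=e^{\beta(E_n-E_S)}$, with $E_n>E_S$.
Apart from an Arrhenius factor, $D$ is then $F(x)=\min_y[xQ_S+Q_n]$, and it is
enough to show that $\ln F$ is not convex in $\ln x$ for $x\ge M$. We compare
three equally spaced values of $\ln x$, with $M$ fixed and $n\to\infty$.

At $x=M$, take $y(ku)=\alpha u$ for $1\le k\le n$ along the twelve directions
$u$, and $y=0$ elsewhere. The moving atoms contribute $n(1+2\alpha)^2$ to $Q_n$,
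and both $V_n$ and $V_S$ are at most $4\|y\|^2=48n\alpha^2$. With
$\alpha=-1/(26+24M)$,
\bq
\begin{split}
F(M)&\le n\big[(1+2\alpha)^2+48(1+M)\alpha^2\big]+O(\sqrt n)\\
&=n\Big(1-\frac1{13+12M}\Big)+O(\sqrt n).
\end{split}
\eq
At $x=Mn^{2/3}$, the choice $y=0$ gives $F\le n+Mn^{2/3}$. At the midpoint
$x=Mn^{1/3}$ we need a lower bound. For any $y$ we have $Q_n\ge n+2b$, where
$b=(\delta_n,\nabla_ny)=2\sum_{k=1}^nu\cdot y(ku)$. The Green function of the
nearest-neighbour walk decays as $1/|r|$, and $U_u\le V_S$. The Schwarz
inequality therefore gives
\bq
b^2\le BV_S,\qquad B=2\sum_{k,l=1}^nG\big((k-l)u\big)=O(n\ln n).
\eq
Since $Q_S\ge V_S/2-1$, minimization over $V_S$ yields
$F(x)\ge n-x-2B/x$, which is $n-o(n)$ at the midpoint. Thus
$F(Mn^{1/3})^2>F(M)\,F(Mn^{2/3})$ for large $n$, contradicting convexity.
Physically, the single jumps remove the correlations of the long jumps before
they carry much mass themselves. The gain in $D$ then saturates, and the plot
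bends down. We have not found the weakest possible condition on long jumps, and
the weight $n_j^2$ in $\Gamma_*$ is not claimed to be optimal.

Finally, we note two consequences for the analysis of simulations. For any
mixture of single and double jumps, (\ref{eq:var}) gives
$\sum_jq_j\Gamma_j\le F\le\sum_jQ_j(\hat y)\Gamma_j$. The overall correlation
factor is therefore never below 0.765, and the two bounds on $D$ differ by less
than 21\%. Since $p_j\ge q_j\Gamma_j/\sum_in_i\Gamma_i$ and
$\sigma^2\ge p_S\sum_jp_j(E_j-E_S)^2$, a lower bound on $C$ can be evaluated
from jump counts and activation energies alone. Second, mechanism (b) can be
included by defining $E_j=-d\ln\Gamma_j/d\beta$ at each temperature. The
expansion leading to (\ref{eq:curv}) then acquires only the additional terms
$d^2\ln c/d\beta^2+\sum_jp_j\,d^2\ln\Gamma_j/d\beta^2$, and all our bounds apply
to the remainder.

In summary, the upward curvature that multiple jumps were seen to produce in
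simulated gold occurs in every fcc crystal whose jump frequencies make the
numerator of (\ref{eq:A}) positive and whose jumps differ in activation energy.
For single and double jumps it is enough that no double jump be faster than a
single one. Tracer correlations can only reduce the curvature below the variance
of the activation energies, and in the range (\ref{eq:C}) they remove at most
half of it. With very long chains they can change its sign.

\end{document}
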